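\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\A{{\mathcal{A}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Free real arrangements and Dirac's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Langer's inequality, among $n$ non-concurrent complex lines there is one with more than $n/3$ intersection points, and the constant $1/3$ is sharp. We prove that over the real numbers it is not sharp. This improves the known bound in Dirac's problem. It also proves Terao's conjecture for the lattices of real free line arrangements whose exponents satisfy $d_2\geq(2-\eps)d_1$.
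\end{abstract}

\section{Introduction}

Let $\K$ be a field and $\A$ a central arrangement of $n$ planes in $V=\K^3$, which we view as $n$ lines in $\P^2$. For $H\in\A$, write $|\A^H|$ for the number of intersection points on $H$.

Terao's conjecture asserts that the freeness of $\A$ depends only on its intersection lattice. It fails over $\mathbb{F}_{121}$ \cite{Ts}, and it is open over $\R$ and $\C$. Yoshinaga \cite{Y} and Abe--Yoshinaga \cite{AY} characterized freeness by the second Betti number and a multirestriction. The multirestriction is not combinatorial, but Abe \cite{A14} showed that it can be dispensed with when some line has many intersection points. If $\A$ is free with exponents $(1,d_1,d_2)$, $d_1\leq d_2$, and $|\A^H|>d_1$ for some $H$, then every arrangement with the same lattice is free.

Over $\R$ this leads to a problem posed by Dirac \cite{Di} in 1951. He conjectured that $n$ non-concurrent real lines include one with at least $n/2-O(1)$ intersection points. Since $d_1<n/2$, this would settle Terao's conjecture for real line arrangements whenever $d_2-d_1$ exceeds an absolute constant. Beck \cite{Be} and Szemer\'edi--Trotter \cite{ST} proved a linear lower bound, and Payne--Wood \cite{PW} obtained $n/37$. The best bound known to us is $n/3+1$, which Han \cite{H} deduced from Langer's inequality \cite{L}. Correspondingly, Terao's conjecture is known for $d_2\geq 2d_1-O(1)$; see \cite{MSS} for a precise form. Han's bound is attained by infinitely many complex arrangements, so no argument valid over $\C$ can improve it.

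In this paper we pass this barrier. We prove that there is an absolute constant $\eps>0$ such that $n$ non-concurrent real lines always include one with at least $(1/3+\eps)n$ intersection points. Terao's conjecture follows for real free arrangements with $d_2\geq(2-\eps)d_1$. The closest earlier result is Panov's theorem \cite{Pa} that only four real arrangements have exactly $n/3+1$ points on every line. We do not settle Terao's or Dirac's conjecture in full, and our proof, which uses a limit argument, gives no numerical value for $\eps$.

The paper is arranged as follows. In \S\ref{sec:line} we fix notation and collect incidence bounds. In \S\ref{sec:restr} we recall the known results on restrictions. In \S\ref{sec:defect} we measure the excess in Langer's inequality by the angles at the intersection points. In \S\ref{sec:main} we state and prove the main theorem. In \S\ref{sec:related} we apply it to logarithmic derivations, to the second Betti number, and to invariant lines of real vector fields.

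\section{Line arrangements}
\label{sec:line}

\subsection{Over an arbitrary field}

The elements of $L_2(\A)$, the intersection points, are called \emph{vertices}. For a vertex $p$, put $\A_p=\{H\in\A\mid p\in H\}$ and $m(p)=|\A_p|$. Let
\[
m(\A)=\max_p m(p),\qquad I(\A)=\sum_{H\in\A}|\A^H|=\sum_p m(p).
\]
We call $\A$ \emph{essential} if its lines are not all concurrent. Two lines meet once, so
\begin{equation}\label{eq:pairs}
\sum_p m(p)(m(p)-1)=n(n-1),\qquad \sum_p m(p)^2\leq 2n^2.
\end{equation}
The reduced characteristic polynomial is
\[
\chi_0(\A,t)=t^2-(n-1)t+b_2,\qquad b_2=\sum_p(m(p)-1)-(n-1).
\]
Here $b_2$ is the second Betti number of the deconing. Let $S=\K[x,y,z]$, let $\alpha_H$ be a linear form defining $H$, and put
\[
D(\A)=\{\theta\in\Der_\K(S)\mid \theta(\alpha_H)\in(\alpha_H)\text{ for all }H\in\A\}.
\]
The arrangement is \emph{free} with exponents $(1,d_1,d_2)$ if $D(\A)$ has a homogeneous basis of these degrees. Then $\chi_0(\A,t)=(t-d_1)(t-d_2)$ by \cite{Te}. We always take $d_1\leq d_2$.

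\begin{lemma}\label{lem:heavy}
If $u=n-m(\A)$, then $I(\A)\geq 2un-\frac52u^2$.
\end{lemma}

\begin{proof}
Let $m(p)=m=m(\A)$. Each of the $u$ lines missing $p$ has at least $m$ vertices. For a vertex $q\neq p$ on a line of $\A_p$, put $b_q=m(q)-1$. Then $\sum b_q=mu$ and $\sum(b_q-1)\leq\sum\binom{b_q}{2}\leq u^2/2$. So there are at least $mu-u^2/2$ such vertices, and $I(\A)\geq 2mu-u^2/2$.
\end{proof}

\subsection{Over the real numbers}

From now on $\K=\R$ unless stated otherwise. Let $t_k$ be the number of vertices with $m(p)=k$.

\begin{prop}[\cite{Me}]\label{prop:mel}
If $\A$ is essential, then $\sum_p(m(p)-3)\leq-3$.
\end{prop}

Since $k\leq4(k-3)$ for $k\geq4$, this gives
\begin{equation}\label{eq:mel}
I(\A)\leq 6t_2+3t_3.
\end{equation}
We also need a local form.

\begin{lemma}\label{lem:localmel}
Let $U$ be a closed disc in an affine chart whose boundary contains no vertex and is tangent to no line of $\A$. Let $t_k(U)$ count the vertices in $U$ with $m(p)=k$. Then
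\[
\sum_{p\in U}m(p)\leq 6t_2(U)+3t_3(U)+20n.
\]
\end{lemma}

\begin{proof}
Suppose that $j\geq1$ lines meet $U$. They cut $U$ into $f=1+j+\sum_{p\in U}(m(p)-1)$ regions, and they are themselves cut into $e=j+\sum_{p\in U}m(p)$ segments inside $U$. At most $2j$ regions touch the boundary, and the others have at least three sides. Hence $2e\geq3(f-2j)$, which gives $\sum_{p\in U}(m(p)-3)\leq5n$. Now argue as for \eqref{eq:mel}.
\end{proof}

\begin{prop}[\cite{ST}]\label{prop:st}
There is an absolute constant $c_0$ such that, for every $k\geq2$, at most $c_0(n^2/k^3+n/k)$ vertices satisfy $m(p)\geq k$.
\end{prop}

Summing over dyadic ranges, we obtain for $T\geq2$
\begin{equation}\label{eq:st}
\sum_{T<m(p)\leq n/T}m(p)^2\leq\frac{16c_0}{T}\,n^2.
\end{equation}

\section{Freeness via restriction}
\label{sec:restr}

Let $(e_1,e_2)$ be the exponents of the Ziegler multirestriction of $\A$ onto a line $H\in\A$. Then $b_2\geq e_1e_2$, with equality exactly when $\A$ is free (\cite{Y}; see \cite{AY} for all ranks). Comparing $(e_1,e_2)$ with $|\A^H|$ leads to the following.

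\begin{prop}[\cite{A14}; see also \cite{A16}]\label{prop:abe}
Let $\A$ be a line arrangement over any field and $H\in\A$.
\begin{itemize}
\item[(1)] If $\chi_0(\A,|\A^H|-1)=0$, then $\A$ is free.
\item[(2)] If $\A$ is free with exponents $(1,d_1,d_2)$, then $|\A^H|\leq d_1+1$ or $|\A^H|=d_2+1$.
\end{itemize}
\end{prop}

An arrangement satisfying the hypothesis of (1) for some $H$ is called \emph{divisionally free}. This property depends only on the lattice. Lines with many vertices are provided by the next result.

\begin{prop}[\cite{L}]\label{prop:langer}
If $\A$ is a complex line arrangement with $m(\A)\leq2n/3$, then $I(\A)\geq n^2/3+n$.
\end{prop}

\begin{example}\label{ex:monomial}
Let $N\geq3$ and consider the complex arrangement
\[
(x^N-y^N)(y^N-z^N)(z^N-x^N)=0.
\]
It has $n=3N$ lines, each with $N+1$ vertices, so Proposition \ref{prop:langer} is sharp. It is free with exponents $(1,N+1,2N-2)$, but not divisionally free.
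\end{example}

\section{Angle defects}
\label{sec:defect}

\subsection{The defect of a vertex}

Give $V=\R^3$ its standard inner product, and choose a unit normal $v_H$ for each $H\in\A$. The normals of the lines through a vertex $p$ lie in the Euclidean plane $p^\perp$. Identify this plane isometrically with $\C$, and define the \emph{defect}
\[
\beta(p)=\Bigl|\sum_{H\in\A_p}v_H^2\Bigr|.
\]
It depends neither on the identification nor on the signs of the normals. For $G,H\in\A$, put
\[
w(H,G)=\ip{v_H}{v_G}\,|v_H\times v_G|.
\]

\begin{lemma}\label{lem:defect}
\begin{itemize}
\item[(1)] We have $\sum_p\beta(p)^2=I(\A)+\sum_{H\neq K}\bigl(2\ip{v_H}{v_K}^2-1\bigr)$, where the last sum runs over ordered pairs.
\item[(2)] If $G\in\A_p$, then $\bigl|\sum_{H\in\A_p}\bigl(2\ip{v_H}{v_G}^2-1\bigr)\bigr|\leq\beta(p)$.
\item[(3)] If $G\in\A_p$ and $q$ is any vector in the plane $G$, then
\[
\Bigl|\sum_{H\in\A_p}w(H,G)\sgn\ip{v_H}{q}\Bigr|\leq\frac{\beta(p)}2.
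\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\beta(p)^2=\sum_{H,K\in\A_p}(2\ip{v_H}{v_K}^2-1)$. Summing over $p$ gives (1).

For (2) and (3), choose the identification so that $v_G=1$, and write $v_H=c_H+is_H$. Then $\sum v_H^2$ has real part $\sum(2c_H^2-1)$ and imaginary part $2\sum c_Hs_H$. This gives (2). Let $u\in p^\perp$ correspond to $i$. Since $\ip{v_G}{q}=0$, we have $\ip{v_H}{q}=s_H\ip uq$. Hence
\[
w(H,G)\sgn\ip{v_H}q=c_Hs_H\sgn\ip uq,
\]
and (3) follows.
\end{proof}

The next normalization is the radial isotropic position of Barthe \cite{Ba} and Forster \cite{F}. That a balanced position of this kind yields Langer's inequality is known from the work of de Borbon and Panov \cite{BP}; related scaling arguments appear in \cite{DGOS}. We include the proof.

\begin{prop}\label{prop:iso}
Suppose that $m(\A)<n/2$. After a linear change of coordinates,
\begin{equation}\label{eq:iso}
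\sum_{H\in\A}\ip{v_H}z^2=\frac n3|z|^2\qquad(z\in V),
\end{equation}
and in these coordinates
\begin{equation}\label{eq:excess}
I(\A)=\frac{n^2}3+n+\sum_p\beta(p)^2.
\end{equation}
\end{prop}

\begin{proof}
Put $m=m(\A)$; note that $n\geq5$. By compactness there is $c\in(0,1)$ with the following property. For every orthonormal basis $f_1,f_2,f_3$, at most $m$ normals satisfy $|\ip v{f_1}|<c$, and at most one satisfies $\ip v{f_1}^2+\ip v{f_2}^2<c^2$. If $g\in SL_3(\R)$ has singular values $e^{s_1}\geq e^{s_2}\geq e^{s_3}$, then
\begin{align*}
\sum_H\log|gv_H|&\geq(n-m)s_1+(m-1)s_2+s_3+n\log c\\
&=\Bigl(\frac{2n}3-m\Bigr)(s_1-s_2)+\Bigl(\frac n3-1\Bigr)(s_2-s_3)+n\log c.
\end{align*}
So the left side attains a minimum at some $g$. Replace $v_H$ by $gv_H/|gv_H|$. Differentiating at the minimum gives $\sum_H\ip{Xv_H}{v_H}=0$ for every traceless $X$, which is \eqref{eq:iso}. Then $\sum_{H,K}\ip{v_H}{v_K}^2=n^2/3$, and \eqref{eq:excess} follows from Lemma \ref{lem:defect} (1).
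\end{proof}

Together with Lemma \ref{lem:heavy}, this shows that
\begin{equation}\label{eq:weak}
m(\A)\leq\tfrac45n\quad\Longrightarrow\quad I(\A)\geq\tfrac3{10}n^2.
\end{equation}

\subsection{Extremal sequences}

We now consider sequences of arrangements and suppress their index. The symbols $o(\cdot)$ and $O(\cdot)$ refer to the limit along the sequence. They are uniform in any choice of lines, vertices or subsets. Points of $\P(V)$ are represented by unit vectors, with distance $\min|x\pm y|$.

\begin{define}
A sequence of real arrangements with $n\to\infty$ is \emph{extremal} if the following hold.
\begin{itemize}
\item[(E1)] $m(\A)\leq(\frac12+o(1))n$.
\item[(E2)] The measures $\frac1n\sum_H\delta_{v_H}$ on $\P(V)$ converge weakly to a measure $\mu$ with $\int\ip xz^2\,d\mu(x)=|z|^2/3$ for all $z\in V$.
\item[(E3)] $\sum_p\beta(p)^2=o(n^2)$.
\end{itemize}
\end{define}

By (E3), \eqref{eq:pairs} and the Cauchy--Schwarz inequality,
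\begin{equation}\label{eq:small}
\max_p\beta(p)=o(n),\qquad\sum_pm(p)\beta(p)=o(n^2).
\end{equation}
We use two further remarks.

First, \emph{deleting $o(n)$ lines leaves a sequence extremal, with the same $\mu$}. Indeed, deleting a set $E$ changes $\beta(p)$ by at most $|E\cap\A_p|$, and $\sum_p|E\cap\A_p|^2\leq|E|^2+|E|n$.

Second, let $Z\subset\P(V)$ be closed. If $\rho>0$ tends to $0$ slowly enough along the sequence, then $(\mu(Z)+o(1))n$ of the normals lie within distance $\rho$ of $Z$. This follows from weak convergence by a diagonal argument.

\section{Main results}
\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute constant $\eps>0$ such that the following hold for every essential arrangement $\A$ of $n$ lines in the real projective plane.
\begin{itemize}
\item[(1)] If $m(\A)\leq2n/3$, then $\sum_{H\in\A}|\A^H|\geq(\frac13+\eps)n^2$.
\item[(2)] Some $H\in\A$ satisfies $|\A^H|\geq(\frac13+\eps)n$.
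\item[(3)] If $\A$ is free with exponents $(1,d_1,d_2)$ and $d_2\geq(2-\eps)d_1$, then $\A$ is divisionally free. In particular, every arrangement with the same intersection lattice, over any field, is free.
\end{itemize}
\end{theorem}

By Example \ref{ex:monomial}, statements (1), (2) and the first assertion of (3) are false over $\C$. The theorem rests on the following.

\begin{prop}\label{prop:none}
There is no extremal sequence.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:none}]
If (1) fails for every $\eps$, there is a sequence of arrangements with $m(\A)\leq2n/3$ and $I(\A)\leq(\frac13+o(1))n^2$. When $n/2\leq m(\A)\leq2n/3$, Lemma \ref{lem:heavy} gives $I(\A)\geq3n^2/8$. So eventually $m(\A)<n/2$, and we may use the coordinates of Proposition \ref{prop:iso}. By \eqref{eq:excess}, $n\to\infty$ and (E3) holds. A subsequence satisfies (E2) by \eqref{eq:iso} and compactness. It is extremal, a contradiction. This proves (1), and we may take $\eps\leq1/24$.

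If $m(p)>2n/3$, a line missing $p$ has more than $2n/3$ vertices. Otherwise (1) applies. This proves (2).

In (3) we have $n=d_1+d_2+1>(3-\eps)d_1$. The line $H$ from (2) satisfies
\[
|\A^H|>(\tfrac13+\eps)(3-\eps)d_1\geq d_1.
\]
By Proposition \ref{prop:abe} (2), $|\A^H|-1$ equals $d_1$ or $d_2$. So $\A$ is divisionally free, and Proposition \ref{prop:abe} (1) applies to every arrangement with its lattice.
\end{proof}

In the rest of this section we fix an extremal sequence and derive a contradiction. We pass to subsequences freely. We first show that $\mu$ consists of three orthogonal atoms, and then we exclude that case.

\subsection{Existence of an atom}

\begin{lemma}\label{lem:atom}
The measure $\mu$ has an atom.
\end{lemma}

\begin{proof}
By \eqref{eq:mel} and \eqref{eq:weak}, at least $n^2/20$ vertices have $m(p)\leq3$. Let $H,K$ be two lines through such a vertex. The number $|v_H^2+v_K^2|=2|\ip{v_H}{v_K}|$ equals $\beta(p)$ if $m(p)=2$, and is within $\beta(p)$ of $1$ if $m(p)=3$. For fixed $\theta>0$, only $o(n^2)$ vertices have $\beta(p)>\theta$. Passing to the limit and then letting $\theta\to0$, we get
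\begin{equation}\label{eq:angles}
(\mu\times\mu)\bigl\{(x,y)\bigm| |\ip xy|\in\{0,\tfrac12\}\bigr\}\geq\tfrac1{10}.
\end{equation}

For $x\in\P(V)$, the set $\Gamma_x=\{y\mid|\ip xy|\in\{0,\frac12\}\}$ is the union of a line and a smooth conic, each of which determines $x$. So $\Gamma_x\cap\Gamma_{x'}$ is finite for $x\neq x'$. If $\mu$ had no atoms, these intersections would be null. Then $\mu(\Gamma_x)>0$ for only countably many $x$, and these form a null set. By Fubini's theorem, this contradicts \eqref{eq:angles}.
\end{proof}

\subsection{Lines crossing a cluster}

The next lemma is the key step. An atom comes from a cluster of nearly coincident lines. Lemma \ref{lem:defect} (3) says that a typical line of the cluster is a weighted median of the oblique lines on every meridian. Hence few pairs of oblique lines can cross inside the cluster. On the other hand, small defects force oblique lines to cross each other there.

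\begin{lemma}\label{lem:perp}
If $y$ is an atom of $\mu$, then $\mu$ is supported on $\{y\}\cup y^\perp$, and $\mu(\{y\})=1/3$.
\end{lemma}

\begin{proof}
The second assertion follows from the first and (E2). Take $y=e_3$, and choose all normals with $\ip{v_H}{e_3}\geq0$. Choose $\rho\to0$ such that
\[
C=\{G\in\A\mid|v_G-e_3|\leq\rho\}
\]
has $(\mu(\{y\})+o(1))n$ elements. By \eqref{eq:small}, $\sum_{G\in\A}\sum_{p\in G}\beta(p)=o(n^2)$. So there is a subset $C'\subset C$ with $|C\setminus C'|=o(n)$ such that $\sum_{p\in G}\beta(p)=o(n)$, uniformly for $G\in C'$. If all lines of $C'$ pass through one point, call it $q_0$. Otherwise, conditions involving $q_0$ below are void.

Put $w_H=\ip{v_H}{e_3}\,|v_H\times e_3|$ and $\mathcal O=\{H\mid w_H\geq\sqrt\rho\}$. Then $\mathcal O\cap C=\emptyset$. Let $u_H=w_H$ for $H\in\mathcal O$, and $u_H=0$ otherwise. For $G\in C$ we have $|w(H,G)-u_H|\leq3\sqrt\rho$. Lemma \ref{lem:defect} (3) gives, for $G\in C'$, a vertex $p\in G$ and a vector $q\in G$,
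\begin{equation}\label{eq:balance}
\Bigl|\sum_{H\in\A_p}u_H\sgn\ip{v_H}q\Bigr|\leq\gamma(p):=\frac{\beta(p)}2+3\sqrt\rho\,m(p).
\end{equation}
Sum this over $p\in G$, using $\sum_{p\in G}m(p)\leq2n$. We find $\delta\to0$ such that
\begin{equation}\label{eq:median}
|F(q)|\leq\delta n\quad(q\in G\in C'),\qquad\text{where }F(q)=\sum_{H\in\mathcal O}u_H\sgn\ip{v_H}q.
\end{equation}

\emph{Step 1: few oblique lines enter the cluster on any one meridian.}
Write points as $q=(\cos s,\sin s,z)$. Each $H\in\mathcal O\cup C$ is the graph of a function $z=h_H(s)$ which is a linear combination of $\cos s$ and $\sin s$. Its amplitude is at least $\sqrt\rho$ for $H\in\mathcal O$, and at most $2\rho$ for $H\in C$. Moreover $\sgn\ip{v_H}q=\sgn(z-h_H(s))$. Let $h^-(s)$ and $h^+(s)$ be the minimum and maximum of $h_G(s)$ over $G\in C'$. Let $\mathcal O'$ be the set of lines in $\mathcal O$ that miss $q_0$. We claim that, for every $s$,
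\begin{equation}\label{eq:meridian}
\sum_{H\in\mathcal O',\ h^-(s)\leq h_H(s)\leq h^+(s)}u_H\leq2\delta n.
\end{equation}
If $h^-(s)<h^+(s)$, the left side is at most the difference between the values of $F$ at $z=h^+(s)$ and $z=h^-(s)$, so \eqref{eq:median} applies. If $h^-(s)=h^+(s)$, the corresponding point is $q_0$ and the sum is empty.

\emph{Step 2: few pairs of oblique lines meet on the cluster.}
For $H\in\mathcal O'$ write $h_H(s)=A_H\sin(s-s_H)$ with $A_H>0$. By the amplitude bounds, for $G\in C'$ the function $h_H-h_G$ is a positive multiple of $\sin(s-s_{HG})$, where $|s_{HG}-s_H|<\pi/4$. Let
\[
J_H=\bigl[\min_{G\in C'}s_{HG},\ \max_{G\in C'}s_{HG}\bigr].
\]
For $s\in J_H$, comparison with the two lines giving the endpoints shows that $h^-(s)\leq h_H(s)\leq h^+(s)$. This condition is unchanged by $s\mapsto s+\pi$, so we regard $J_H$ as an arc in $\R/\pi\Z$.

Let $P$ be the set of vertices, other than $q_0$, that lie on a line of $C'$. A line of $\mathcal O$ through a point of $P$ belongs to $\mathcal O'$. If two such lines $H,K$ meet in $P$, then $J_H\cap J_K\neq\emptyset$, so one arc contains the initial point of the other. Now \eqref{eq:meridian} gives
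\begin{equation}\label{eq:fewpairs}
\sum_{p\in P}\ \sum_{\substack{H,K\in\A_p\\H\neq K}}u_Hu_K\leq4\delta n^2.
\end{equation}

\emph{Step 3: there are few oblique lines.}
For $p\in P$, put $W(p)=\sum_{H\in\A_p}u_H\leq m(p)$. Apply \eqref{eq:balance} with a line $G\in C'$ through $p$ and a point $q\neq p$ of $G$. For every $K\in\A_p$ it yields
\[
u_K\leq\sum_{H\in\A_p\setminus\{K\}}u_H+\gamma(p).
\]
Multiplying by $u_K$ and summing over $K$, we obtain
\[
W(p)^2\leq2\sum_{H\neq K\in\A_p}u_Hu_K+\gamma(p)m(p).
\]
By \eqref{eq:fewpairs}, \eqref{eq:small} and \eqref{eq:pairs}, it follows that $\sum_{p\in P}W(p)^2=o(n^2)$. Therefore
\[
|C'|\sum_{H\in\mathcal O'}u_H=\sum_{p\in P}|C'\cap\A_p|\,W(p)\leq\Bigl(2n^2\sum_{p\in P}W(p)^2\Bigr)^{1/2}=o(n^2).
\]
Since $|C'|/n\to\mu(\{y\})>0$ and $w_H\leq u_H+\sqrt\rho$, we conclude that
\begin{equation}\label{eq:oblique}
\sum_{H\not\ni q_0}w_H=o(n).
\end{equation}

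\emph{Step 4: conclusion.}
Suppose that $q_0$ exists for infinitely many terms, and restrict to these. Fix $\theta>0$, and let $B_\theta$ be the closed ball of radius $\theta$ about $y$. At most $(\mu(B_\theta\setminus\{y\})+o(1))n$ lines missing $q_0$ have their normal in $B_\theta$, because the lines of $C'$ contain $q_0$. Normals outside $B_\theta$ satisfy $\ip{v_H}{e_3}^2\leq2w_H/\theta$. Using \eqref{eq:oblique} and letting $\theta\to0$, we get $\sum_{H\not\ni q_0}\ip{v_H}{e_3}^2=o(n)$. Lemma \ref{lem:defect} (2), applied to a line of $C'$, now gives
\[
\sum_{H\in\A}\ip{v_H}{e_3}^2\leq\frac{m(q_0)+\beta(q_0)}2+o(n)\leq\frac n4+o(n).
\]
This contradicts (E2).

So eventually $q_0$ does not exist, and \eqref{eq:oblique} says that $\int|\ip xy|\,|x\times y|\,d\mu(x)=0$. The integrand vanishes only on $\{y\}\cup y^\perp$.
\end{proof}

\begin{lemma}\label{lem:three}
There is an orthonormal basis $e_1,e_2,e_3$ such that $\mu=\frac13(\delta_{e_1}+\delta_{e_2}+\delta_{e_3})$.
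\end{lemma}

\begin{proof}
Let $y$ be an atom. If there is a second atom, Lemma \ref{lem:perp} applied to both proves the assertion. Suppose there is none. After deleting $o(n)$ lines, we have $\A=C\sqcup D$, where the normals of $C$ are within $\rho\to0$ of $y$ and those of $D$ are within $\rho$ of $y^\perp$. By Lemma \ref{lem:perp} and (E2),
\[
|D|=\bigl(\tfrac23+o(1)\bigr)n,\qquad\sum_{H,K\in D}\ip{v_H}{v_K}^2=\bigl(\tfrac29+o(1)\bigr)n^2.
\]
Let $\beta_D$ and $m_D$ denote defects and multiplicities in the arrangement $D$. Lemma \ref{lem:defect} (1) gives $\sum\beta_D(p)^2=I(D)+o(n^2)$. By (E1), eventually $m(D)\leq\frac45|D|$. So \eqref{eq:weak} gives
\begin{equation}\label{eq:Dlarge}
\sum_{p\in L_2(D)}\beta_D(p)^2\geq\tfrac3{10}|D|^2-o(n^2).
\end{equation}

A vertex of $D$ on no line of $C$ has $\beta_D(p)=\beta(p)$, so these vertices contribute $o(n^2)$. If a vertex $p$ of $D$ lies on a line of $C$, then $p$ is within $O(\rho)$ of $y^\perp$. The normals of the lines of $D$ through $p$ are then within $O(\rho)$ of the direction $p\times y$. Since $\mu$ has no atom on $y^\perp$, only $o(n^2)$ pairs of normals of $D$ are this close to each other. As $\beta_D^2\leq2m_D(m_D-1)$, these vertices also contribute $o(n^2)$. This contradicts \eqref{eq:Dlarge}.
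\end{proof}

\subsection{Three orthogonal clusters}

After deleting $o(n)$ lines and changing signs of normals, we may assume that
\[
\A=C_1\sqcup C_2\sqcup C_3,\qquad|C_i|=N=n/3,\qquad|v_H-e_i|\leq\rho\quad(H\in C_i),
\]
where $\rho\to0$. Put $k_i(p)=|C_i\cap\A_p|$. No vertex lies on lines of all three clusters, since their normals would be independent. For $\{i,j,l\}=\{1,2,3\}$, let $P_l$ be the set of vertices with $k_i,k_j>0$. They lie within $O(\rho)$ of $e_l$. The remaining vertices involve only one cluster, and we call them \emph{pure}.

By Lemma \ref{lem:defect} (2), $|k_i-k_j|\leq\beta(p)+O(\rho)m(p)$ on $P_l$, and $m(p)\leq\beta(p)+O(\rho)m(p)$ at pure vertices. Hence
\begin{equation}\label{eq:equal}
\sum_{P_l}(k_i-k_j)^2=o(N^2),\qquad\sum_{p\text{ pure}}m(p)^2=o(N^2).
\end{equation}
By the Cauchy--Schwarz inequality, for any function $f$ with $0\leq f\leq m$,
\begin{equation}\label{eq:swap}
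\sum_{P_l}fk_i=\sum_{P_l}fk_j+o(N^2).
\end{equation}
Every line of $C_i$ meets every line of $C_j$ in $P_l$. So $\sum_{P_l}k_ik_j=N^2$, and $\sum_{P_l}k_i^2=N^2+o(N^2)$.

\begin{lemma}\label{lem:double}
Each $P_l$ contains at least $N^2/6-o(N^2)$ double points.
\end{lemma}

\begin{proof}
Define $\alpha_l$ by $\sum_{P_l}m(p)=2\alpha_lN^2$. By \eqref{eq:swap}, $\sum_{P_l}k_i=(\alpha_l+o(1))N^2$ for $i\neq l$. So $(1-\alpha_l+o(1))N^2$ ordered pairs of distinct lines of $C_i$ meet in $P_l$. All but $o(N^2)$ of the pairs in $C_i$ meet in $P_j\cup P_l$. Hence $\alpha_j+\alpha_l=1+o(1)$ for all $j\neq l$, and so $\alpha_l=\frac12+o(1)$.

Apply Lemma \ref{lem:localmel} to a small disc about $e_l$ that contains $P_l$ and misses $P_i\cup P_j$. By \eqref{eq:equal}, there are only $o(N^2)$ pure vertices, and only $o(N^2)$ triple points in $P_l$. So $N^2\leq6t+o(N^2)$, where $t$ is the number of double points in $P_l$.
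\end{proof}

For $B\subset C_1$, put $k_B(p)=|B\cap\A_p|$. Let $X(B)$ be the number of pairs in $B\times(C_1\setminus B)$ that meet in $P_3$.

\begin{lemma}\label{lem:variance}
If $|B|=aN$, then
\[
\sum_{P_2}k_B^2=a^2N^2+X(B)+o(N^2),\qquad\sum_{P_2}(k_B-ak_1)^2=X(B)+o(N^2).
\]
\end{lemma}

\begin{proof}
We have $\sum_{P_2}k_Bk_3=aN^2$, so $\sum_{P_2}k_Bk_1=aN^2+o(N^2)$ by \eqref{eq:swap}. Counting the pairs in $B\times(C_1\setminus B)$ gives
\[
\sum_{P_2}k_B(k_1-k_B)=a(1-a)N^2-X(B)+o(N^2).
\]
Subtracting yields the first formula. The second follows by expanding the square.
\end{proof}

We now use the geometry near $e_3$ to find a set with small $X(B)$.

\begin{lemma}\label{lem:cut}
Fix $0<\eta<1/10$. After interchanging $C_1$ and $C_2$ if necessary, there is $B\subset C_1$ with $|B|=aN$ such that
\[
\eta/3\leq a\leq1/2,\qquad X(B)\leq2\eta aN^2+o(N^2).
\]
\end{lemma}

\begin{proof}
In the affine chart $(x,y,1)$, the lines of $C_1$ and $C_2$ have the forms
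\[
x=\xi_H+\sigma_Hy\quad(H\in C_1),\qquad y=\xi_H+\sigma_Hx\quad(H\in C_2),
\]
with $|\sigma_H|\leq2\rho$. Translating the origin changes the offsets $\xi_H$ but not the slopes $\sigma_H$. For each choice of origin, let $R$ be the least number such that at least $(1-\eta)N$ lines of each of the two clusters have $|\xi_H|\leq R$. This is a continuous proper function of the origin. Choose an origin that minimizes it. Then $R>0$, since $2(1-\eta)N>m(\A)$ by (E1). Call a line \emph{inner} if $|\xi_H|\leq R$.

Suppose that, for each of the two clusters, some interval of length $R/2$ contains $(1-\eta)N$ offsets. Each interval contains the offset of an inner line, so their midpoints $x_0,y_0$ have absolute value at most $2R$. With origin $(x_0,y_0)$, the lines in question have offsets of absolute value at most $R/4+4\rho R<R$. This contradicts minimality. So we may assume that no interval of length $R/2$ contains $(1-\eta)N$ offsets of $C_1$.

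Let $\xi^-$ and $\xi^+$ be the $\lceil\eta N/3\rceil$-th smallest and largest offsets of $C_1$. Then $[\xi^-,\xi^+]$ contains at least $(1-\eta)N$ offsets, so $\xi^+-\xi^->R/2$. By the pigeonhole principle, there is $c\in(\xi^-,\xi^+)$ such that only $O(\rho)N$ offsets of $C_1$ lie within $8\rho R$ of $c$. Let $B$ be the smaller of the sets $\{H\in C_1\mid\xi_H\leq c\}$ and $\{H\in C_1\mid\xi_H>c\}$. Then $\eta/3\leq a\leq1/2$.

Consider the pairs $(H,K)\in B\times(C_1\setminus B)$ that meet at a vertex $(x,y)\in P_3$. There are three cases.
\begin{itemize}
\item[(i)] Neither line is inner. There are at most $\eta aN^2$ such pairs.
\item[(ii)] We have $|y|\leq2R$. Then $|\xi_H-\xi_K|\leq8\rho R$, so both offsets lie within $8\rho R$ of $c$. There are $o(N^2)$ such pairs.
\item[(iii)] One of the two lines is inner, and $|y|>2R$. Then $|x|\leq R+2\rho|y|$. No inner line of $C_2$ passes through $(x,y)$, for otherwise $|y|\leq R+2\rho R+4\rho^2|y|$. Let $P^*$ be the set of vertices in $P_3$ on no inner line of $C_2$. By \eqref{eq:swap}, the number of such pairs is at most
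\[
\sum_{P^*}k_Bk_1=\sum_{P^*}k_Bk_2+o(N^2)\leq\eta aN^2+o(N^2).
\]
\end{itemize}
Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:none}]
Fix $T\geq2$ and then $0<\eta<1/10$ such that
\begin{equation}\label{eq:constants}
12\sqrt{8c_0/T}<\tfrac1{10},\qquad104\,T\eta<\tfrac1{10}.
\end{equation}
Take $B$ as in Lemma \ref{lem:cut}. At a double point of $P_2$ we have $k_1=1$ and $k_B\in\{0,1\}$, so $(k_B-ak_1)^2\geq a^2$. Lemmas \ref{lem:double} and \ref{lem:variance} give $a^2/6\leq2\eta a+o(1)$. Since $a\geq\eta/3$, we have eventually
\begin{equation}\label{eq:Bsmall}
a\leq13\eta,\qquad\sum_{P_2}k_B^2\leq(a^2+2\eta a+o(1))N^2\leq8a^2N^2.
\end{equation}

We split the sum $aN^2=\sum_{P_2}k_Bk_3$ according to $m(p)$.

The vertices with $m(p)\leq T$ contribute at most $T\sum_{P_2}k_B^2\leq104\,T\eta\cdot aN^2$.

By \eqref{eq:st}, \eqref{eq:Bsmall} and the Cauchy--Schwarz inequality, those with $T<m(p)\leq n/T$ contribute at most $12\sqrt{8c_0/T}\cdot aN^2$.

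By Proposition \ref{prop:st}, the number $h$ of vertices with $m(p)>n/T$ is bounded. Two of them lie on at most one common line, so the sum of $k_B$ over them is at most $aN+h^2$. On $P_2$ we have $k_3\leq(\frac34+o(1))N$, by (E1) and \eqref{eq:equal}. So these vertices contribute at most $(\frac34+o(1))aN^2$.

Using \eqref{eq:constants}, we obtain $1\leq\frac1{10}+\frac1{10}+\frac34+o(1)$, which is absurd.
\end{proof}

\begin{rem}
The sides and the symmetry axes of a regular $k$-gon form an arrangement with $n=2k$ and $I(\A)=(\frac38+o(1))n^2$. So the best constant in Theorem \ref{thm:main} (1) is greater than $1/3$ and at most $3/8$.
\end{rem}

\section{Related results}
\label{sec:related}

Throughout this section, $\eps\leq1/24$ is the constant of Theorem \ref{thm:main}.

\subsection{Degrees of logarithmic derivations}

\begin{theorem}\label{thm:degree}
Let $\A$ be a real arrangement of $n\geq2$ lines. Let $\theta\in D(\A)$ be homogeneous of degree $r$, and not a multiple of the Euler derivation. Then
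\[
r\geq n-m(\A)\qquad\text{or}\qquad r+1\geq(\tfrac13+\eps)n.
\]
\end{theorem}

\begin{proof}
View $\theta$ as a polynomial map $V\to V$. Then $\omega(x)=\theta(x)\times x$ is nonzero, of degree $r+1$. On each $H\in\A$ it is a multiple of $v_H$. Suppose that it vanishes identically on exactly $j$ lines of $\A$, and let $\A'$ consist of the others. Dividing $\omega$ by the equations of these $j$ lines gives a polynomial map $\omega'$ of degree $r+1-j$. Since $\ip{\omega'(x)}x=0$, this map is not constant, so $j\leq r$.

If the lines of $\A'$ are concurrent, then $m(\A)\geq n-j\geq n-r$. Suppose they are not. For $H\in\A'$ we have $\omega'|_H=f_Hv_H$, where $f_H$ is a nonzero binary form of degree $r+1-j$. At a vertex of $\A'$, the vector $\omega'$ is a multiple of two independent normals, so it vanishes. Thus every line of $\A'$ carries at most $r+1-j$ vertices of $\A'$. Theorem \ref{thm:main} (2) gives $(\frac13+\eps)(n-j)\leq r+1-j$, and the assertion follows.
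\end{proof}

Art\'es, Gr\"unbaum and Llibre \cite{AGL} showed that a planar polynomial vector field of degree $r$ with finitely many invariant lines has at most $3r-1$ of them. Over $\R$, the coefficient $3$ can be lowered.

\begin{cor}
A real planar polynomial vector field of degree $r\geq1$ with finitely many invariant lines has fewer than $(3-\eps)(r+1)$ real invariant lines.
\end{cor}

\begin{proof}
We may assume that there is a real invariant line. Homogenize the field to a derivation $\theta$ of degree $r$ with $\theta(z)=0$. Let $\A$ consist of the real invariant lines and the line at infinity. For a vertex $p$, the form $\det(p,x,\theta(x))$ has degree $r+1$ and vanishes on each line of $\A_p$. It is nonzero, for otherwise every line through $p$ would be invariant. So $m(\A)\leq r+1$. By Theorem \ref{thm:degree}, either $n\leq2r+1$ or $n\leq(r+1)/(\frac13+\eps)$. In both cases $n\leq(3-\eps)(r+1)$.
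\end{proof}

\subsection{Vertices and chambers}

The first bound below improves the constant $1/9$ in de Zeeuw's form of Beck's theorem \cite{dZ}. The second is a lower bound for the Betti number that appears in the criterion of \cite{Y,AY}. Over $\C$, Example \ref{ex:monomial} has $(\frac19+o(1))n^2$ vertices and $b_2=(\frac29+o(1))n^2$.

\begin{cor}
Let $\A$ be a real arrangement of $n$ lines.
\begin{itemize}
\item[(1)] If $m(\A)\leq2n/3$, then $\A$ has at least $(\frac19+\frac\eps3)n^2$ vertices.
\item[(2)] If $m(\A)\leq n/2$, then the number $n+b_2$ of chambers of $\A$ in the projective plane is at least $(\frac29+\frac\eps4)n^2$.
\end{itemize}
\end{cor}

\begin{proof}
Part (1) follows from Proposition \ref{prop:mel} and Theorem \ref{thm:main} (1).

For (2), let $r$ be the least degree of a nonzero derivation that annihilates $\prod\alpha_H$. By Theorem \ref{thm:degree}, $r\geq r_0:=(\frac13+\eps)n-1$. The total Tjurina number of the complexified arrangement is $\tau=\sum_p(m(p)-1)^2=(n-1)^2-b_2$. A theorem of du Plessis and Wall \cite{PWa} states that
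\[
\tau\leq(n-1)^2-r(n-1-r),
\]
and that for $2r\geq n$ one may subtract $\binom{2r+2-n}2$ from the right side. Hence $b_2\geq r(n-1-r)$ if $2r\leq n-1$, and $b_2\geq(n-1)^2/4$ otherwise. Since $r_0\leq(n-1)/2$, in both cases
\[
b_2\geq r_0(n-1-r_0)\geq\bigl(\tfrac29+\tfrac\eps3-\eps^2\bigr)n^2-n.
\]
As $\eps\leq1/24$, this proves (2).
\end{proof}

\end{document}
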